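\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\veps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qm}{\underline{q}}
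\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Ricci curvature for semi-discrete optimal transport]{Ricci curvature for semi-discrete optimal transport: a characterization of convex reaction-diffusion gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reaction-diffusion systems on $\R^d\times\G$, with $\G$ a finite graph, are formal gradient flows of a relative entropy for a semi-discrete transport distance. For concave homogeneous mobilities and smooth coefficients with bounded jump rates, we determine exactly when this entropy is geodesically $\kappa$-convex. This happens if and only if all nodes have the same diffusion matrix and an explicit finite dimensional quadratic form, which plays the role of the Ricci tensor, is bounded below by $\kappa$. The same condition is equivalent to the evolution variational inequality, and to contraction of the flow. For the logarithmic mean we deduce convergence rates and functional inequalities that do not depend on $d$ or on the number of nodes. For all power means, including the arithmetic, geometric and harmonic ones, the entropy is never semiconvex. Finally, for linear systems with constant coefficients and unequal diffusivities, we show that the flow is still Lipschitz, but expands distances instantaneously by a factor of exact order $\sqrt d$.
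\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a finite connected graph with at least two nodes, and let $V_g:\R^d\to\R$ be a potential attached to each node $g$. This paper concerns the system
\begin{equation}\label{eq:RD}
\partial_tf_g=\divv\big(D_g(\nabla f_g+f_g\nabla V_g)\big)-\sum_{h\sim g}\vartheta(q_{gh}f_g,q_{hg}f_h)\big[\log f_g+V_g-\log f_h-V_h\big].
\end{equation}
The unknown is a probability density on $\R^d\times\G$. The $D_g$ are constant symmetric positive definite matrices, the $q_{gh}(x)$ are jump rates in detailed balance with $\pi=e^{-V}$, and the \textit{mobility} $\vartheta$ is a mean. When $\vartheta$ is the logarithmic mean, \eqref{eq:RD} is linear and describes a Langevin diffusion that switches between the potentials $V_g$.

Mielke \cite{Mielke11} showed that systems of this kind are formal gradient flows of the relative entropy $\EE$. Garc\'ia Trillos and Morales \cite{GTM} studied the associated distance $\W$ and proposed \eqref{eq:RD} as gradient descent for an objective with a continuous and a discrete variable, such as the weights and the architecture of a neural network. The metric theory was developed further in \cite{CGN}. A gradient flow structure gives rates and stability estimates once the energy is known to be geodesically convex. Our purpose is to decide when this is so.

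The answer, Theorem \ref{thm:main}, has two parts. The first is a rigidity statement: $\EE$ is not $\kappa$-convex for any $\kappa\in\R$ unless the matrices $D_g$ coincide. The second is a formula: when they coincide, the best $\kappa$ is the lower bound of an explicit pointwise quadratic form. Theorem \ref{thm:bounds} estimates this form, and Theorem \ref{thm:unequal} describes what replaces contraction when the diffusivities differ.

\subsection{Motivation from Euclidean space: convexity in $\PP(\R^d)$}

For a single node with $D=I$, the following are equivalent: $\nabla^2V\ge\kappa$; the relative entropy is $\kappa$-convex along Wasserstein geodesics \cite{McCann}; the Fokker-Planck flow satisfies the evolution variational inequality (EVI) with constant $\kappa$ \cite{AGS}; the flow contracts at rate $\kappa$. On manifolds the first condition becomes a Ricci bound, and the equivalence is the theorem of von Renesse and Sturm \cite{vRS}. One can thus check an inequality between matrices and obtain convergence rates and the functional inequalities of Otto and Villani \cite{OV}. For a graph without continuous variable, the corresponding theory is due to Erbar and Maas \cite{EM} and to Mielke \cite{Mielke13}, and rests on the distance of \cite{CHLZ,Maas,Mielke11}.

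Less is known when transport and exchange act together. The closest work is that of Liero and Mielke \cite{LM}. Building on the Eulerian calculus of \cite{OW,DS}, they give a sufficient condition for convexity, namely the integral inequality \eqref{eq:BA} below. They verify it in examples, which include a linear two-species system with constant coefficients and a common diffusivity. Zinsl and Matthes \cite{ZM} give sufficient conditions for one dimensional systems without exchange. For scalar equations in the Hellinger-Kantorovich distance, convexity and the EVI are studied in \cite{LMS,Laschos}; that distance has a static formulation, which gives access to its geodesics. Products of a diffusion with an independent chain are treated in \cite{WZ} through a different curvature condition. Coupling methods give contraction of switching diffusions in other transport distances \cite{CH,ZZ}. We know of no earlier necessary and sufficient condition for convexity in the setting of \eqref{eq:RD}.

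Two difficulties have to be overcome. First, the formal Hessian of $\EE$ contains derivatives of the density, so one cannot simply concentrate the density at a point as in the scalar case. We show that for equal diffusion matrices only derivatives of \textit{ratios} of densities remain after integration by parts, and this allows localization. Second, we have no supply of smooth geodesics on which to test convexity. We use curves that solve the geodesic equations to fourth order, and prove that true midpoints are close enough to them.

\subsection{Outline}
Section \ref{sec:setting} contains the definitions and the main results. Section \ref{sec:metric} collects properties of the distance and of the flow. In section \ref{sec:nec} we prove a Bochner formula and derive the necessary conditions. Sections \ref{sec:evi}, \ref{sec:bounds} and \ref{sec:unequal} complete the proofs of the three theorems. Section \ref{sec:summary} discusses their scope and an application.

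\section{Semi-discrete optimal transport and Ricci curvature}\label{sec:setting}

\subsection{Notation and assumptions}
We write $\PP$ for the probability measures on $\R^d\times\G$ with finite second moment, $\mu_g$ for the part of $\mu$ on the node $g$, and $\la\varphi,\mu\ra=\sum_g\int\varphi_g\,d\mu_g$. Densities are identified with measures. The operators $\nabla$ and $\divv$ act on $x$, and $C_b^k$ denotes functions that are bounded together with their continuous derivatives up to order $k$. The sum $\sum_{g,h}$ runs over ordered pairs of neighbors, and $\sum_{\{g,h\}}$ over edges. For quantities indexed by nodes we put $\varphi_{gh}=\varphi_g-\varphi_h$, $v_{gh}=v_g-v_h$, and so on.

\begin{assumptions}\label{ass}\leavevmode
\begin{enumerate}[\rm({A}1)]
\item $\vartheta:[0,\infty)^2\to[0,\infty)$ is continuous, symmetric, concave, positively homogeneous of degree one and smooth on $(0,\infty)^2$, with $\vartheta(1,1)=1$.
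\item For $g\sim h$ we have $q_{gh}>0$, $\nabla\log q_{gh}\in C_b^\infty$, and $q_{gh}(x)\le C_0\,q_{gh}(sx)$ for all $x$ and all $s\in[0,1]$. With $\pi_g=e^{-V_g}$, the weights $w_{gh}:=\pi_gq_{gh}$ are symmetric in $g,h$.
\item $\nabla^2V_g\in C_b^\infty$ and $\pi\in\PP$.
\end{enumerate}
\end{assumptions}

Condition (A1) describes the class of mobilities in \cite{CGN}. It implies that $\vartheta$ is nondecreasing, that $\vartheta\ge\min$, and that the partial derivatives $\vartheta_1,\vartheta_2$ satisfy
\begin{equation}\label{eq:tangent}
\vartheta(a',b')\le\vartheta_1(a,b)a'+\vartheta_2(a,b)b',\qquad\text{with equality if }(a',b')=(a,b).
\end{equation}
Condition (A2) implies $q_{gh}\in C_b^\infty$.

\begin{example}
The logarithmic mean $\Lambda(a,b)=\int_0^1a^{1-s}b^s\,ds$ satisfies {\rm(A1)}. So do the power means $((a^p+b^p)/2)^{1/p}$ for $-\infty<p\le1$, where $p=0$ stands for $\sqrt{ab}$. The rates $q_{gh}=(1+e^{V_h-V_g})^{-1}$ satisfy {\rm(A2)} if each $V_g-V_h$ is an affine function plus an element of $C_b^\infty$.
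\end{example}

We write densities as $f=u\pi$. The relative entropy is $\EE(f)=\la\log u,f\ra$, and $\EE=+\infty$ on measures without a density. It is nonnegative and narrowly lower semicontinuous. The set $\Reg\subset\PP$ of \textit{regular} densities is defined by $\log u\in C_b^\infty$. System \eqref{eq:RD} generates a semigroup $S_t$ on $\Reg$; see Proposition \ref{prop:flow}.

\subsection{The transport distance}
Given $\mu$, let $\hat\mu_{gh}=\vartheta(q_{gh}\mu_g,q_{hg}\mu_h)$. This measure is defined by taking densities with respect to any dominating measure. Put
\[
A(\mu;\varphi,\zeta)=\sum_g\int\nabla\varphi_g\cdot D_g\nabla\zeta_g\,d\mu_g+\sum_{\{g,h\}}\int\varphi_{gh}\zeta_{gh}\,d\hat\mu_{gh},\qquad A(\mu,\varphi)=A(\mu;\varphi,\varphi).
\]
For a narrowly continuous curve $(\mu^s)_{s\in[0,1]}$ and $\varphi\in C_b^1([0,1]\times\R^d\times\G)$, let
\[
\ell_\mu(\varphi)=\la\varphi^1,\mu^1\ra-\la\varphi^0,\mu^0\ra-\int_0^1\la\partial_s\varphi^s,\mu^s\ra\,ds .
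\]

\begin{definition}
Borel fields $(y,\xi)$ are velocities of the curve if, for all such $\varphi$,
\[
\ell_\mu(\varphi)=\int_0^1\Big(\sum_g\int\nabla\varphi_g\cdot D_gy_g\,d\mu_g^s+\sum_{\{g,h\}}\int\varphi_{gh}\xi_{gh}\,d\hat\mu^s_{gh}\Big)ds,\qquad \xi_{hg}=-\xi_{gh}.
\]
The kinetic energy $\KK[\mu]$ is the infimum over velocities of
\[
\int_0^1\Big(\sum_g\int y_g\cdot D_gy_g\,d\mu^s_g+\sum_{\{g,h\}}\int\xi_{gh}^2\,d\hat\mu^s_{gh}\Big)ds,
\]
and $\W(\mu^0,\mu^1)^2$ is the infimum of $\KK$ over curves with the given endpoints.
\end{definition}

This is the distance of \cite{Mielke11,GTM}, written with general velocity fields as in \cite{CGN}. By the Riesz representation theorem,
\begin{equation}\label{eq:dual}
\KK[\mu]=\sup_\varphi\Big\{2\ell_\mu(\varphi)-\int_0^1A(\mu^s,\varphi^s)\,ds\Big\}.
\end{equation}
By cutoff and mollification it suffices to use $\varphi\in C_c^\infty$. For $\rho\in L^1$ we set
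\[
\|\rho\|_f^2=\sup_{\varphi\in C_b^\infty}\big\{2\la\varphi,\rho\ra-A(f,\varphi)\big\}.
\]
If $s\mapsto f^s$ is $C^1$ with values in $L^1$, then $\KK[f]=\int_0^1\|\partial_sf^s\|_{f^s}^2\,ds$. Here ``$\le$'' follows from \eqref{eq:dual}, and ``$\ge$'' from testing the continuity equation at almost every $s$.

\subsection{Computation of the Hessian using the Riemannian formalism}
Define
\[
\alpha(r)=\frac{d}{dr}\log\vartheta(e^r,1),\qquad m=\alpha(1-\alpha)-\alpha',\qquad n(r)=2\alpha(r)-1-r\,m(r).
\]
Then $0\le\alpha\le1$, $\alpha(r)+\alpha(-r)=1$, $m$ is even and $n$ is odd. Also $m\ge0$, because $a^2\vartheta_{11}(a,b)=-\vartheta(a,b)\,m(\log(a/b))$. Let $L_g\phi=\pi_g^{-1}\divv(\pi_gD_g\nabla\phi)$. To a point $x$, a vector $f=u\pi\in(0,\infty)^\G$ and an ordered pair of neighbors we attach
\begin{gather*}
r_{gh}=\log\frac{u_g}{u_h},\qquad\theta_{gh}=w_{gh}\vartheta(u_g,u_h),\qquad j_{gh}=\theta_{gh}(1+\alpha_{gh}r_{gh}),\\
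\sigma_{gh}=\nabla\log q_{gh},\qquad\beta_{gh}=\frac{L_gq_{gh}}{q_{gh}},
\end{gather*}
where $\alpha_{gh},m_{gh},n_{gh}$ are the values of $\alpha,m,n$ at $r_{gh}$. A missing subscript on these coefficients always means $gh$. Note that $j_{gh}-j_{hg}=\theta r$. Now set
\begin{align*}
(\sK_f\varphi)_g&=-\divv(f_gD_g\nabla\varphi_g)+\sum_{h\sim g}\theta\varphi_{gh},&
\sF(f)_g&=\pi_gL_gu_g-\sum_{h\sim g}\theta r,\\
\sH_f(\varphi,\zeta)_g&=\nabla\varphi_g\cdot D_g\nabla\zeta_g+\sum_{h\sim g}\frac{\theta\alpha}{f_g}\varphi_{gh}\zeta_{gh},&
(\sL_f\varphi)_g&=L_g\varphi_g-\sum_{h\sim g}\frac{j}{f_g}\varphi_{gh},
\end{align*}
and $\sH_f(\varphi)=\sH_f(\varphi,\varphi)$. We have $\la\zeta,\sK_f\varphi\ra=A(f;\varphi,\zeta)=\la\sH_f(\varphi,\zeta),f\ra$, and \eqref{eq:RD} reads $\partial_tf=\sF(f)=-\sK_f\log u$. The function $\sH_f(\varphi)$ is the derivative of $A(f,\varphi)$ in $f$, and $\sL_f$ is the adjoint of the derivative of $\sF$ at $f$. By \eqref{eq:tangent},
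\begin{equation}\label{eq:AH}
A(\mu,\varphi)\le\la\sH_f(\varphi),\mu\ra\qquad\text{for all }\mu\in\PP,\ f\in\Reg .
\end{equation}

The formal geodesic equations (compare \cite{GTM}) are $\partial_sf=\sK_f\varphi$ and $\partial_s\varphi=-\frac12\sH_f(\varphi)$. Along a smooth solution $\frac d{ds}\EE=-\la\varphi,\sF(f)\ra$. The second derivative of $\EE$ is therefore
\begin{equation}\label{eq:B}
B(f,\varphi):=\tfrac12\la\sH_f(\varphi),\sF(f)\ra-A(f;\varphi,\sL_f\varphi).
\end{equation}
The next definition records the part of $B$ that survives localization.

\begin{definition}\label{def:ric}
Suppose that $D_g=I$ for all $g$. For $x\in\R^d$, $f\in(0,\infty)^\G$, $\varphi\in\R^\G$ and $v,z\in(\R^d)^\G$, let
\[
a(\varphi)=\sum_{\{g,h\}}\theta\varphi_{gh}^2,\qquad
b(\varphi)=\sum_g\frac1{f_g}\sum_{h,k\sim g}\theta_{gh}\varphi_{gh}\Big(j_{gk}\varphi_{gk}-\tfrac12\alpha_{gh}\theta_{gk}r_{gk}\varphi_{gh}\Big),
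\]
\begin{align*}
M_{gh}={}&\tfrac12(\theta+j)|v_{gh}|^2+\varphi_{gh}\,\sigma\cdot\big((\theta+j)v_g+\theta\alpha v_{gh}\big)+\tfrac12\theta n\,\varphi_{gh}\,z_{gh}\cdot v_{gh}\\
&+\tfrac12\theta\varphi_{gh}^2\big(\alpha\beta+\tfrac12m|z_{gh}|^2-m\,\sigma\cdot z_{gh}\big).
\end{align*}
The \emph{semi-discrete Ricci form} is the quadratic form
\[
\Ric_{x,f,z}(v,\varphi)=\sum_gf_g\,v_g\cdot\nabla^2V_g\,v_g+b(\varphi)+\sum_{g,h}M_{gh}.
\]
We write $\Ric\ge\kappa$ if $\Ric_{x,f,z}(v,\varphi)\ge\kappa\big(\sum_gf_g|v_g|^2+a(\varphi)\big)$ for all $x,f,z,v,\varphi$.
\end{definition}

The first term is the Bakry-\'Emery tensor of the fibers. The second is the Hessian of the entropy on the graph with $x$ frozen; for $\vartheta=\Lambda$ it is the form of \cite{EM,Mielke13}. The third describes their interaction.

\subsection{Main theoretical results}
Following \cite{DS}, a \textit{$\kappa$-flow} is a semigroup $S_t$ of continuous maps of $(\PP,\W)$ with these properties: $S_t\mu\to\mu$ as $t\downarrow0$; $\EE(S_t\mu)$ is finite and nonincreasing for $t>0$; and
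\begin{equation}\label{eq:EVI}
\frac12\frac{d^+}{dt}\W(S_t\mu,\nu)^2+\frac\kappa2\W(S_t\mu,\nu)^2\le\EE(\nu)-\EE(S_t\mu)
\end{equation}
for all $t\ge0$, all $\mu$, and all $\nu$ of finite entropy.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following are equivalent for each $\kappa\in\R$.
\begin{enumerate}[\rm(i)]
\item The matrices $D_g$ all equal one matrix $D$, and $\Ric\ge\kappa$ in the coordinates $D^{-1/2}x$.
\item $S_t$ extends from $\Reg$ to a $\kappa$-flow on $(\PP,\W)$.
\item Every constant speed geodesic in $(\PP,\W)$ satisfies
\[
\EE(\mu^s)\le(1-s)\EE(\mu^0)+s\EE(\mu^1)-\tfrac\kappa2s(1-s)\W(\mu^0,\mu^1)^2 .
\]
\item Any $\mu^0,\mu^1\in\Reg$ have a midpoint $\mu^{1/2}$ that satisfies this inequality with $s=\frac12$.
\item $\W(S_t\mu,S_t\nu)\le e^{-\kappa t}\W(\mu,\nu)$ for all $\mu,\nu\in\Reg$ and $t\ge0$.
\end{enumerate}
\end{theorem}

The usual consequences of convexity follow.

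\begin{corollary}\label{cor}
Assume {\rm(i)}. For $f\in\Reg$, with $\mathcal I(f)=A(f,\log u)$,
\[
\EE(f)\le\W(f,\pi)\sqrt{\mathcal I(f)}-\tfrac\kappa2\W(f,\pi)^2 .
\]
If $\kappa\ge0$, then $\EE(S_t\mu)\le\W(\mu,\pi)^2/(2t)$ for all $\mu\in\PP$. If $\kappa>0$, then
\[
2\kappa\,\EE(f)\le\mathcal I(f),\qquad\tfrac\kappa2\W(\mu,\pi)^2\le\EE(\mu),\qquad\EE(S_t\mu)\le e^{-2\kappa t}\EE(\mu),
\]
and every minimizer $\mu_\tau$ of $\EE+\frac1{2\tau}\W(\mu,\cdot)^2$ satisfies $\EE(\mu_\tau)\le\EE(\mu)/(1+\kappa\tau)$.
\end{corollary}

We next estimate the Ricci form. Let $\lambda$ be the infimum of the eigenvalues of the matrices $\nabla^2V_g(x)$. Let $\kappa_\G$ be the infimum of $b(\varphi)/a(\varphi)$ over all $x,f$ and nonconstant $\varphi$. For $\vartheta=\Lambda$ this is the infimum over $x$ of the Erbar-Maas curvature of the chain with rates $q(x)$. Put
\[
\qm=\inf q_{gh},\qquad\bar q=\sup\sum_{h\sim g}q_{gh},\qquad\bar\sigma=\sup|\sigma_{gh}|,\qquad\bar\beta=\sup\max\{-\beta_{gh},0\},
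\]
and let $\Sigma>0$ be such that $\sum_{h\sim g}q_{gh}(\sigma_{gh}\otimes\sigma_{gh}+\sigma_{hg}\otimes\sigma_{hg})\le\Sigma I$ for all $x,g$.

\begin{theorem}\label{thm:bounds}
Suppose that Assumption \ref{ass} holds and $D_g=I$. In {\rm(a)--(c)} let $\vartheta=\Lambda$, $\qm>0$ and $\bar\beta<\infty$.
\begin{enumerate}[\rm(a)]
\item $\Ric\ge\kappa$ for some $\kappa\in\R$ that depends only on $\lambda,\qm,\bar q,\bar\sigma,\bar\beta$.
\item If the rates do not depend on $x$, the optimal $\kappa$ is $\min\{\lambda,\kappa_\G\}$.
\item We have $\Ric\ge\frac12\min\{\lambda,\kappa_\G\}$ whenever $\lambda>0$, $\kappa_\G>0$,
\[
\Sigma\,\big(1+\log(\bar q/\qm)\big)\le\frac{\lambda\kappa_\G}{70}\qquad\text{and}\qquad\bar\sigma^2+\bar\beta\le\frac{\kappa_\G}8 .
\]
\item If $\vartheta$ is a power mean, then $\Ric\ge\kappa$ fails for every $\kappa\in\R$, for all potentials and rates.
\end{enumerate}
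\end{theorem}

The last result concerns the constant coefficient system
\begin{equation}\label{eq:lin}
\partial_tf_g=\eta_g\Delta f_g+\sum_{h\sim g}(q_{hg}f_h-q_{gh}f_g),
\end{equation}
that is, $\vartheta=\Lambda$, $D_g=\eta_gI$, and $V,q$ independent of $x$. Here $\pi$ has infinite mass, but the definition of $\W$ does not use (A3). Let $P_t^*$ be the semigroup of \eqref{eq:lin} on $\PP$, and $\Lip(P_t^*)$ its Lipschitz constant for $\W$.

\begin{theorem}\label{thm:unequal}
Suppose that the $\eta_g$ are not all equal. There are $c,C>0$, depending only on $\G$, $q$ and $\eta$, such that in every dimension $d$
\[
\sqrt{1+cd}\le\liminf_{t\downarrow0}\Lip(P_t^*)\le\limsup_{t\downarrow0}\Lip(P_t^*)\le C\sqrt d .
\]
Moreover, $\Lip(P_t^*)$ is bounded on bounded time intervals.
\end{theorem}

This resembles the Heisenberg group, where no lower Ricci bound holds \cite{Juillet} but the heat flow satisfies a gradient estimate with a constant larger than one \cite{Li}.

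\section{Properties of $\W$ and of the flow}\label{sec:metric}

The arguments in this section are of a standard kind; compare \cite{CGN,DS,EM}. We give them because the rates depend on $x$ and the flow may be nonlinear.

\subsection{Metric properties}
This subsection uses only (A1) and (A2). We write $\bar\mu=\sum_g\mu_g$ and $\mu=\int\delta_x\otimes p_x\,d\bar\mu(x)$.

By \eqref{eq:tangent} and continuity, $\vartheta(a,b)=\inf_r\{\vartheta_1(e^r,1)a+\vartheta_2(e^r,1)b\}$ on $[0,\infty)^2$. Let $r$ be a bounded continuous function of $x$ on each edge. Lusin's theorem then shows that, for $\varphi\in C_b^1$, the map $A(\cdot,\varphi)$ is an infimum of maps $\la H,\cdot\ra$ with $H\ge0$ bounded and continuous. Hence $A(\cdot,\varphi)$ is monotone and narrowly upper semicontinuous, and its value at a mixture is at least the average of its values. By \eqref{eq:dual}, $\KK$ is lower semicontinuous under narrow convergence at each $s$, and the energy of a mixture of curves is at most their average energy.

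\begin{proposition}\textbf{(The metric space)}\label{prop:metric}
$\W$ is a complete geodesic metric on $\PP$, and it is narrowly lower semicontinuous. Convergence in $\W$ is equivalent to narrow convergence together with convergence of second moments. Moreover, for $\varphi\in C_b^1$:
\begin{enumerate}[\rm(a)]
\item $\la\varphi,\nu-\mu\ra\le\W(\mu,\nu)\big(A(\mu,\varphi)^{1/2}+o(1)\big)$ as $\nu\to\mu$.
\item If $|\rho|\le C\mu$ and $\la\zeta,\rho\ra=A(\mu;\varphi,\zeta)$ for all $\zeta$, then $\W(\mu,\mu+s\rho)\le s\big(A(\mu,\varphi)^{1/2}+o(1)\big)$ as $s\downarrow0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Reversal and concatenation of curves give symmetry and the triangle inequality. Along any curve,
\begin{equation}\label{eq:lower}
|\la\varphi,\mu^s-\mu^{s'}\ra|^2\le C\|\varphi\|_{C^1}^2|s-s'|\,\KK[\mu],\qquad W_2(\bar\mu^s,\bar\mu^{s'})^2\le C|s-s'|\,\KK[\mu].
\end{equation}
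Here $W_2$ is the Euclidean Wasserstein distance, and the second bound is the Benamou-Brenier inequality \cite[Theorem 8.3.1]{AGS}. Curves with bounded energy and tight initial points are thus tight and equicontinuous. The Arzel\`a-Ascoli theorem gives lower semicontinuity of $\W$ and existence of minimizers. Minimizers have constant speed by reparametrization.

Moving a fraction $3s^2-2s^3$ of a unit mass across an edge at $x=0$ has finite energy, since $\vartheta\ge\min$. Join $(x,g)$ to $(x',h)$ by a segment if $g=h$, and through the origin otherwise. Mixing these curves with a coupling $\gamma$ of $\mu$ and $\nu$ gives
\[
\W(\mu,\nu)^2\le C\int\big(|x-x'|^2+(1+|x|^2+|x'|^2)\mathbf 1_{g\ne h}\big)\,d\gamma .
\]
With \eqref{eq:lower} this identifies the convergent sequences. Completeness follows from \eqref{eq:lower} and the completeness of $W_2$.

Along a minimizing curve, $\la\varphi,\nu-\mu\ra\le\W(\mu,\nu)(\int_0^1A(\mu^s,\varphi)ds)^{1/2}$. So (a) follows from upper semicontinuity. For (b), apply \eqref{eq:dual} to the segment from $\mu$ to $\mu+s\rho$, on which $A\ge(1-Cs)A(\mu,\cdot)$.
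\end{proof}

\subsection{Regular curves and regular solutions}
A curve $f^s=u^s\pi$ in $\Reg$ is \textit{regular} if $\log u\in C_b^\infty([0,1]\times\R^d\times\G)$.

\begin{lemma}\textbf{(Approximation of geodesics)}\label{lem:approx}
Let $D_g=I$ and $\mu^0,\mu^1\in\PP$. There are regular curves $f_k$ such that $f_k^i\to\mu^i$ in $\W$ for $i=0,1$, and $\|\partial_sf_k^s\|_{f_k^s}\to\W(\mu^0,\mu^1)$ in $L^2(0,1)$. If $\mu^i$ has a density, then $f^i_k\to\mu^i$ in $L^1$. If this density is bounded with compact support, then also $\EE(f_k^i)\to\EE(\mu^i)$.
\end{lemma}

\begin{proof}
\textbf{1.} Take a minimizing curve $\mu^s$ with optimal velocities $(y,\xi)$. Let $T$ be a smooth $1$-Lipschitz map with bounded range that fixes the ball $B_R$ pointwise and sends each $x$ into the segment $[0,x]$. Put $c_R=1$ on $B_R$ and $c_R=C_0$ elsewhere. Since $T_\sharp\mu=\int\delta_{Tx}\otimes p_x\,d\bar\mu$, the mixture inequality and (A2) give
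\[
A(T_\sharp\mu,\varphi)\ge\sum_g\int|\nabla(\varphi_g\circ T)|^2d\mu_g+\sum_{\{g,h\}}\int c_R^{-1}(\varphi_{gh}\circ T)^2d\hat\mu_{gh}.
\]
By \eqref{eq:dual}, $\KK[T_\sharp\mu]$ is at most the energy integral of $(y,\sqrt{c_R}\,\xi)$ along $\mu$. This tends to $\W(\mu^0,\mu^1)^2$ as $R\to\infty$.

\textbf{2.} Reparametrize $T_\sharp\mu$ linearly on $[\veps,1-\veps]$, extend it by constants, and mollify in $(s,x)$ with a product kernel supported at scale $\veps$. Then multiply by $1-\veps$ and add $\veps\pi$. The result is a regular curve. A translation of length at most $\veps$ changes the rates by a factor of at most $e^{C\veps}$, so its energy is at most $e^{C\veps}(1-2\veps)^{-1}\KK[T_\sharp\mu]$.

\textbf{3.} Take $R=k$ and $\veps=1/k$. The endpoints are $(1-\veps)\rho_\veps*T_\sharp\mu^i+\veps\pi$, where $\rho_\veps$ is the spatial kernel, and they converge as claimed. Write $\mathsf v_k(s)=\|\partial_sf_k^s\|_{f_k^s}$. We have $\limsup\int\mathsf v_k^2\le\W(\mu^0,\mu^1)^2$ and $\int\mathsf v_k\ge\W(f_k^0,f_k^1)\to\W(\mu^0,\mu^1)$. Expanding the square gives the convergence in $L^2$.
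\end{proof}

\begin{proposition}\textbf{(The flow on regular densities)}\label{prop:flow}
For $f\in\Reg$, \eqref{eq:RD} has a unique solution $S_tf=u(t)\pi$ with $\log u(t)$ bounded in each $C_b^k$, locally uniformly in $t$. It depends smoothly on $s$ along regular curves, with the same bounds for the derivatives in $s$. Moreover,
\begin{equation}\label{eq:L1}
\|S_tf'-S_tf\|_{L^1}\le e^{Ct}\|f'-f\|_{L^1}\qquad\text{for all }f'\in\Reg,
\end{equation}
where $C$ depends on $f$ but not on $f'$.
\end{proposition}

\begin{proof}
\textbf{1.} The equation is $\partial_tu_g=L_gu_g+\sum_hq_{gh}\,c(u_g,u_h)(u_h-u_g)$, with $c=\vartheta/\Lambda>0$. Suppose that $0<c_-\le u(0)\le c_+$. Replace $c$ by a nonnegative element of $C_c^\infty(\R^2)$ that agrees with it on $[c_-,c_+]^2$. The spatial derivatives of the stochastic flow of $L_g$ solve linear equations with bounded coefficients. Hence $e^{tL_g}$ is bounded on each $C_b^k$, locally uniformly in $t$. Picard iteration gives a unique global solution. Its derivatives in $x$ and $s$ are bounded by induction and Gronwall's lemma, since the highest one enters linearly.

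For large $N$, the functions $e^{Nt}(u-c_-)$ and $e^{Nt}(c_+-u)$ solve a linear system with bounded nonnegative coupling coefficients. Their Duhamel series are nonnegative. Thus $c_-\le u\le c_+$, and the modification of $c$ has no effect. The time derivative of $u$ and its derivatives in $x$ and $s$ grow at most linearly in $x$. Since $\pi\in\PP$, all integrations by parts below are justified by a cutoff. In particular, mass is conserved.

\textbf{2.} Let $F(a,b)=\vartheta(a,b)\log(a/b)$ and $e=u'-u$. Kato's inequality gives
\[
\frac d{dt}\la|e|,\pi\ra\le-\sum_{\{g,h\}}\int w_{gh}(\sgn e_g-\sgn e_h)\big(F(u'_g,u'_h)-F(u_g,u_h)\big)dx .
\]
By symmetry we need only consider points where $e_g\ge0\ge e_h$. There we claim that
\[
F(u_g',u_h')-F(u_g,u_h)\ge-C(|e_g|+|e_h|).
\]
If $(u'_g,u'_h)\in[c_-/2,2c_+]^2$, this is Lipschitz continuity. Otherwise $u'_g>u'_h$ and $|e_g|+|e_h|\ge c_-/2$, so it follows from $F(u_g',u_h')>0$ and $F(u_g,u_h)\le C$. Since $w_{gh}\le C\min\{\pi_g,\pi_h\}$, Gronwall's lemma gives \eqref{eq:L1}.
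\end{proof}

\section{A Bochner formula and necessary conditions for convexity}\label{sec:nec}

In this section we show that each of (iv) and (v) implies
\begin{equation}\label{eq:BA}
B(f,\varphi)\ge\kappa A(f,\varphi)\qquad\text{for all }f\in\Reg,\ \varphi\in C_c^\infty(\R^d\times\G),
\end{equation}
and that \eqref{eq:BA} implies (i). Both sides of \eqref{eq:BA} are homogeneous of degree one in $f$, so the mass of $f$ need not be normalized when we apply it.

\begin{proposition}\textbf{(From midpoints to the Hessian)}\label{prop:mid}
Condition {\rm(iv)} implies \eqref{eq:BA}.
\end{proposition}

\begin{proof}
\textbf{Heuristic proof:} Let $f^s$ be an approximate geodesic through $f$, and $\nu$ a true midpoint of $f^{-\tau}$ and $f^\tau$. We know nothing about the regularity of $\nu$. However, $\EE$ is convex in the linear sense, so a lower bound for $\EE(\nu)$ only requires control of the single number $\la\log u,\nu\ra$. We obtain it by perturbing a Hamilton-Jacobi subsolution in the direction $\log u$. Such subsolutions are the dual variables of dynamic transport; see \cite{EMW,GLM} for graphs.

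\textbf{Rigorous proof: 1.} Solve
\[
\partial_sf=\sK_f\varphi,\qquad\partial_s\varphi=-\tfrac12\sH_f(\varphi),\qquad\partial_s\chi=-\sH_f(\varphi,\chi)
\]
in formal power series in $s$, with initial values $f$, $\varphi$ and $\log u$. The coefficients are determined recursively. Those of positive order are smooth and supported in $U\times\G$, where $U$ is a ball that contains the supports of the $\varphi_g$. The coefficients of $f$ of positive order have total mass zero. Let $f^s,\varphi^s,\chi^s$ be the truncations at degree four. For small $|s|$ we have $f^s\in\Reg$, and the three equations hold with errors that are uniformly $O(s^4)$ and supported in $U\times\G$. Put $A_0=A(f,\varphi)$. Differentiation gives
\begin{equation}\label{eq:cons}
A(f^s,\varphi^s)=A_0+O(s^4),\qquad\frac d{ds}\la\varphi^s,f^s\ra=\frac{A_0}2+O(s^4),\qquad\frac d{ds}\la\chi^s,f^s\ra=O(s^4).
\end{equation}
The error $\partial_sf^s-\sK_{f^s}\varphi^s$ has mass zero. By the Poincar\'e inequality on $U$ and the connectedness of $\G$, its $\|\cdot\|_{f^s}$ norm is $O(s^4)$. Therefore
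\begin{equation}\label{eq:Wup}
\W(f^{-\tau},f^\tau)^2\le4\tau^2A_0+O(\tau^6).
\end{equation}

\textbf{2.} Suppose that $\zeta\in C_b^1$ satisfies $\partial_s\zeta+\frac12\sH_{f^s}(\zeta)\le\veps$ for $s\in[s_0,s_1]$. Apply \eqref{eq:dual} and \eqref{eq:AH} to a minimizing curve parametrized on this interval. For \textit{all} $\nu_0,\nu_1\in\PP$ we get
\begin{equation}\label{eq:calib}
\la\zeta^{s_1},\nu_1\ra-\la\zeta^{s_0},\nu_0\ra\le\frac{\W(\nu_0,\nu_1)^2}{2(s_1-s_0)}+\veps(s_1-s_0).
\end{equation}
With $\zeta=\varphi^s$ on $[-\tau,\tau]$, this and \eqref{eq:cons} show that \eqref{eq:Wup} is an equality up to $O(\tau^6)$.

\textbf{3.} Let $\nu$ be the midpoint given by (iv), so that $\W(f^{\pm\tau},\nu)^2=\tau^2A_0+O(\tau^6)$. Use \eqref{eq:calib} on $[-\tau,0]$ with $\zeta=\varphi^s$ and the pair $(f^{-\tau},\nu)$. Use it again on $[0,\tau]$ with $\zeta=\varphi^s+\tau^2\chi^s$ and the pair $(\nu,f^\tau)$. In both cases $\veps=O(\tau^4)$, because the equation for $\chi$ cancels the term of order $\tau^2$. With \eqref{eq:cons} we obtain
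\[
\la\varphi,\nu-f\ra\le C\tau^5,\qquad\la\varphi+\tau^2\log u,f-\nu\ra\le C\tau^5 .
\]
Adding these gives $\la\log u,\nu\ra\ge\EE(f)-C\tau^3$. Also $\EE(\nu)\ge\la\log u,\nu\ra$, since the difference is the entropy of $\nu$ relative to $f$. Hence (iv) yields
\[
\EE(f)-C\tau^3\le\tfrac12\EE(f^{-\tau})+\tfrac12\EE(f^\tau)-\tfrac\kappa2\tau^2A_0 .
\]
Thus $\frac{d^2}{ds^2}\EE(f^s)|_{s=0}\ge\kappa A_0$. This derivative equals $B(f,\varphi)$, because $\frac d{ds}\EE(f^s)=-\la\varphi^s,\sF(f^s)\ra+O(s^4)$ and both sides are smooth in $s$.
\end{proof}

\begin{lemma}\textbf{(From contraction to the Hessian)}\label{lem:contr}
Condition {\rm(v)} implies \eqref{eq:BA}.
\end{lemma}

\begin{proof}
Let $\varphi\ne0$ and $\rho(t)=\partial_s|_{s=0}S_t(f+s\sK_f\varphi)$. Proposition \ref{prop:metric}(a),(b) and condition (v) give
\[
\la\varphi,\rho(t)\ra\le e^{-\kappa t}A(f,\varphi)^{1/2}A(S_tf,\varphi)^{1/2},
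\]
with equality at $t=0$. Differentiating there, we find $A(f;\varphi,\sL_f\varphi)\le-\kappa A(f,\varphi)+\frac12\la\sH_f(\varphi),\sF(f)\ra$.
\end{proof}

We now compute $B$. Write $v_g=\nabla\varphi_g$ and $z_g=\nabla\log u_g$, so that $\nabla r=z_{gh}$. We have $\theta/f_g=q_{gh}e^{-r}\vartheta(e^r,1)$ and $\theta\alpha\sigma=u_g\vartheta_1(u_g,u_h)\,\pi_g\nabla q_{gh}$. Differentiation gives
\begin{gather}
f_g\nabla\frac{\theta\alpha}{f_g}=\theta(\alpha\sigma-mz_{gh}),\qquad f_g\nabla\frac j{f_g}=j\sigma+\theta nz_{gh},\qquad\pi_g\nabla\frac\theta{\pi_g}=\theta(\sigma+\bar z),\label{eq:id1}\\
\divv(\theta\alpha\sigma)=\theta\big(\alpha\beta+\sigma\cdot(\alpha z_g-mz_{gh})\big)\qquad\text{if }D_g=I,\label{eq:id2}
\end{gather}
where $\bar z=\alpha_{gh}z_g+\alpha_{hg}z_h$ is symmetric in $g,h$.

\begin{proposition}\textbf{(Rigidity)}\label{prop:rigid}
If \eqref{eq:BA} holds for some $\kappa\in\R$, then all the $D_g$ are equal.
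\end{proposition}

\begin{proof}
Otherwise there are $\xi\in\R^d$ and neighbors $g,h$ such that the numbers $\eta_k=\xi\cdot D_k\xi$ satisfy $\eta_g\ne\eta_h$. Fix a nonzero $\chi\in C_c^\infty(B_1)$. We construct test pairs for which $B\to-\infty$ while $A$ stays bounded.

\textbf{1.} Suppose that $m(r_0)>0$ for some $r_0$. Take $\varphi_g\in C_c^\infty$ equal to one on $B_1$, and $\varphi_k=0$ for $k\ne g$. Let $\psi=\veps\chi\sin(\xi\cdot x/\veps^2)$ and, for a constant $c$, set
\[
\log u_h=-r_0+c\psi,\qquad\log u_k=\psi\quad(k\ne h).
\]
Nothing depends on $\veps$ outside $B_1$, and $\nabla\varphi=0$ inside. So the only unbounded part of \eqref{eq:B} is $-\frac12\sum_k\int f_k\nabla\sH_f(\varphi)_k\cdot D_kz_k$. The only edge on which both $\varphi_{kl}$ and $z_{kl}$ can be nonzero is $\{g,h\}$. By \eqref{eq:id1},
\[
B(f,\varphi)=\frac12\int\theta m\,z_{gh}\cdot(D_gz_g-D_hz_h)\,dx+O(\veps^{-1}).
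\]
Hence $\veps^2B$ converges to a positive multiple of $(1-c)(\eta_g-c\eta_h)$. This is negative for $c$ strictly between $1$ and $\eta_g/\eta_h$.

\textbf{2.} If $m\equiv0$, then $\vartheta$ is the arithmetic mean. Let $\mathcal C$ be the set of nodes where $\eta_k$ is maximal. Fix $\phi=\chi\sin(N\xi\cdot x)$ with $N$ so large that
\[
J=\sum_{k\in\mathcal C,\ l\notin\mathcal C,\ l\sim k}\int w_{kl}\nabla\phi\cdot(D_k-D_l)\nabla\phi\,dx>0 .
\]
Take $\varphi_k=\phi$ for all $k$. Let $u=1$ on $\mathcal C$ and $u=e^{-R}$ elsewhere. Then $B=-\frac12R\,\vartheta(1,e^{-R})J+O(1)$, which tends to $-\infty$ as $R\to\infty$.
\end{proof}

\begin{proposition}\textbf{(Bochner formula)}\label{prop:bochner}
Let $D_g=I$. For $f\in\Reg$ and $\varphi\in C_b^\infty$,
\[
B(f,\varphi)=\int\Big(\sum_gf_g|\nabla^2\varphi_g|^2+\Ric_{x,f,\nabla\log u}(\nabla\varphi,\varphi)\Big)dx .
\]
Consequently, \eqref{eq:BA} is equivalent to $\Ric\ge\kappa$.
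\end{proposition}

\begin{proof}
\textbf{1.} The pair $(\sH,A)$ has a transport part and an exchange part. The pair $(\sF,\sL)$ has a diffusion part and a reaction part. Thus \eqref{eq:B} is a sum of four terms. The exchange-reaction term is $\int b(\varphi)\,dx$ by definition. The transport-diffusion term is
\[
\sum_g\int f_g\big(\tfrac12L_g|v_g|^2-v_g\cdot\nabla L_g\varphi_g\big)=\sum_g\int f_g\big(|\nabla^2\varphi_g|^2+v_g\cdot\nabla^2V_gv_g\big).
\]

\textbf{2.} By \eqref{eq:id1}, the transport-reaction term is
\[
\sum_{g,h}\int\Big(-\tfrac12\theta r|v_g|^2+j\,v_g\cdot v_{gh}+\varphi_{gh}\,v_g\cdot(j\sigma+\theta nz_{gh})\Big).
\]
We pair $(g,h)$ with $(h,g)$, and use that $\theta r=j_{gh}-j_{hg}$ and that $n$ is odd. This gives
\begin{equation}\label{eq:TR}
\sum_{g,h}\int\Big(\tfrac12j|v_{gh}|^2+j\varphi_{gh}\,\sigma\cdot v_g+\tfrac12\theta n\varphi_{gh}\,z_{gh}\cdot v_{gh}\Big).
\end{equation}

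\textbf{3.} The exchange-diffusion term is $\sum_{g,h}\int\big(\frac{\theta\alpha}{2f_g}\varphi_{gh}^2\divv(f_gz_g)-\theta\varphi_{gh}L_g\varphi_g\big)$. After integration by parts and \eqref{eq:id1} it becomes
\[
\sum_{g,h}\int\theta\Big(-\tfrac12\varphi_{gh}^2\,z_g\cdot(\alpha\sigma-mz_{gh})-\alpha\varphi_{gh}\,v_{gh}\cdot z_g+v_g\cdot\big(v_{gh}+\varphi_{gh}(\sigma+\bar z)\big)\Big).
\]
After pairing, the middle term cancels the term containing $\bar z$. What remains is
\[
\sum_{g,h}\int\theta\Big(\tfrac12|v_{gh}|^2+\varphi_{gh}\,\sigma\cdot v_g+\tfrac14m\varphi_{gh}^2|z_{gh}|^2-\tfrac12\alpha\varphi_{gh}^2\,\sigma\cdot z_g\Big).
\]
To remove $z_g$ we add the following consequence of \eqref{eq:id2}:
\[
0=\frac12\int\divv(\varphi_{gh}^2\theta\alpha\sigma)=\int\theta\Big(\alpha\varphi_{gh}\,\sigma\cdot v_{gh}+\tfrac12\varphi_{gh}^2(\alpha\beta+\alpha\,\sigma\cdot z_g-m\,\sigma\cdot z_{gh})\Big).
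\]
Together with \eqref{eq:TR}, the result is $\sum_{g,h}\int M_{gh}$. This proves the formula, and hence $\Ric\ge\kappa$ implies \eqref{eq:BA}.

\textbf{4.} Conversely, assume \eqref{eq:BA}. Choose $\log u,\varphi\in C_c^\infty$ with arbitrary values and gradients at a point $x_0$, and with $\nabla^2\varphi(x_0)=0$. Let $Q(x)$ be the integrand that the formula gives for $B-\kappa A$. It is continuous with compact support. Multiply every $u_g$ by the same function $\veps+\chi$, with $0\le\chi\in C_c^\infty$. This leaves $r_{gh}$ and $z_{gh}$ unchanged, so it multiplies $Q$ by $\veps+\chi$. Hence $\int(\veps+\chi)Q\ge0$ for all $\veps>0$ and all such $\chi$. It follows that $Q(x_0)\ge0$.
\end{proof}

\section{The evolution variational inequality: Proof of Theorem \ref{thm:main}}\label{sec:evi}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Linear changes of variable preserve Assumption \ref{ass}. So section \ref{sec:nec} shows that each of (iv) and (v) implies (i). Geodesics exist, so (iii) implies (iv). Daneri and Savar\'e \cite[Theorem 3.2]{DS} prove that a lower semicontinuous functional on a metric space, which is bounded below, has dense domain and admits a $\kappa$-flow, is $\kappa$-convex along every geodesic. Our domain is dense, since measures can be approximated narrowly, with second moments, by bounded compactly supported densities. Thus (ii) implies (iii).

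It remains to deduce (v) and (ii) from (i), and we may take $D=I$. We follow the strategy of \cite{OW,DS}, expressed through a gradient estimate as in \cite{EF}.

\textbf{1. The linearized flow contracts.} Let $f^s$ be a regular curve, fix $s$, and put $f(t)=S_tf^s$ and $\rho(t)=\partial_sS_tf^s$. Given $T>0$ and $\varphi(T)\in C_b^\infty$, solve $\partial_t\varphi=-\sL_{f(t)}\varphi$ backwards. The coupling coefficients belong to $C_b^\infty$, so $\varphi(t)\in C_b^\infty$ as in Proposition \ref{prop:flow}. The pairing $\la\varphi(t),\rho(t)\ra$ is constant. By Proposition \ref{prop:bochner},
\[
\frac d{dt}A(f(t),\varphi(t))=2B(f(t),\varphi(t))\ge2\kappa A(f(t),\varphi(t)).
\]
Thus $\la\varphi(T),\rho(T)\ra\le e^{-\kappa T}\|\rho(0)\|_{f(0)}A(f(T),\varphi(T))^{1/2}$. In other words,
\begin{equation}\label{eq:lincontr}
\|\rho(T)\|_{f(T)}\le e^{-\kappa T}\|\partial_sf^s\|_{f^s}.
\end{equation}

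\textbf{2. Contraction.} For $\mu,\nu\in\Reg$, integrate \eqref{eq:lincontr} along the curves of Lemma \ref{lem:approx}. By \eqref{eq:L1}, the images of their endpoints converge in $L^1$ to $S_t\mu$ and $S_t\nu$. Lower semicontinuity of $\W$ gives (v). Since $\Reg$ is dense and $\PP$ is complete, $S_t$ extends to a semigroup on $\PP$ with the same Lipschitz bound.

\textbf{3. The EVI.} For a regular curve $f^s$, let $\tilde f^s=S_{st}f^s=\tilde u^s\pi$. Put $\rho=\partial_s\tilde f-t\sF(\tilde f)=\partial_s\tilde f+t\sK_{\tilde f}\log\tilde u$. By \eqref{eq:lincontr}, $\|\rho\|_{\tilde f}\le e^{-\kappa st}\|\partial_sf\|_f$. For $\varphi\in C_b^\infty$ we expand
\begin{align*}
&2\la\varphi+t\log\tilde u,\rho\ra-A(\tilde f,\varphi+t\log\tilde u)\\
&\qquad=2\la\varphi,\partial_s\tilde f\ra-A(\tilde f,\varphi)+2t\,\partial_s\EE(\tilde f)+t^2A(\tilde f,\log\tilde u).
\end{align*}
Taking the supremum over $\varphi$ gives $\|\partial_s\tilde f\|_{\tilde f}^2+2t\,\partial_s\EE(\tilde f)\le e^{-2\kappa st}\|\partial_sf\|_f^2$.

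Let $\mu\in\Reg$, and let $\nu$ have a bounded density with compact support. Integrate the last inequality along the curves from $\nu$ to $\mu$ in Lemma \ref{lem:approx}. Using \eqref{eq:L1} and lower semicontinuity, we get
\begin{equation}\label{eq:intEVI}
\W(\nu,S_t\mu)^2+2t\big(\EE(S_t\mu)-\EE(\nu)\big)\le\W(\nu,\mu)^2\int_0^1e^{-2\kappa st}ds .
\end{equation}
Any $\nu=u\pi\in\PP$ of finite entropy is the limit, in $\W$ and in entropy, of the normalizations of $\min\{u,k\}\mathbf 1_{B_k}\pi$. With step 2, this extends \eqref{eq:intEVI} to all such $\nu$ and all $\mu\in\PP$.

In particular, $\EE(S_t\mu)<\infty$ for $t>0$. If $\EE(\mu)<\infty$, the choice $\nu=\mu$ shows that $\EE(S_t\mu)\le\EE(\mu)$ and that $S_t\mu\to\mu$ as $t\downarrow0$. The latter extends to all $\mu$ by density. Finally, subtract $\W(\nu,\mu)^2$ in \eqref{eq:intEVI}, divide by $2t$ and let $t\downarrow0$. Lower semicontinuity of $\EE$ gives \eqref{eq:EVI} at time zero, and the semigroup property gives it at all times.
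\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The curve $S_tf$ has speed at most $\sqrt{\mathcal I(S_tf)}$. So \eqref{eq:EVI} with $\nu=\pi$ and $t=0$ gives the first inequality. The $1/t$ rate is \eqref{eq:intEVI} with $\nu=\pi$.

For $\kappa>0$, Young's inequality gives $2\kappa\EE\le\mathcal I$, and hence exponential decay on $\Reg$. This extends to all $\mu$ of finite entropy, because these are limits of regular densities in both $\W$ and $\EE$. The transport inequality is \eqref{eq:EVI} for the stationary solution $\pi$. For the last claim, use (iii) to compare $\mu_\tau$ with the point $s=\kappa\tau/(1+\kappa\tau)$ on a geodesic from $\mu$ to $\pi$.
\end{proof}

\section{Estimates for the Ricci form: Proof of Theorem \ref{thm:bounds}}\label{sec:bounds}

For $\vartheta=\Lambda$ we have $\theta r=q_{gh}f_g-q_{hg}f_h$. Hence $j_{gh}=q_{gh}f_g$, $\theta=\Lambda(j_{gh},j_{hg})$ and $n=0$. Also $0\le m\le\frac14$, because $r\mapsto\log\int_0^1e^{sr}ds$ is convex.

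The terms $j\varphi_{gh}\,\sigma\cdot v_g$ in $M_{gh}$ are not controlled by $a(\varphi)$ and $\sum f_g|v_g|^2$, since $j/\theta$ is unbounded. We absorb them using additional positivity in $b$. Define
\[
a^*(\varphi)=\sum_{g,h}w_{gh}\Lambda_1(u_g,u_h)u_h\varphi_{gh}^2=\sum_{g,h}w_{gh}\Lambda_2(u_g,u_h)u_g\varphi_{gh}^2 .
\]

\begin{lemma}\textbf{(Coercivity of the graph term)}\label{lem:coer}
Let $\vartheta=\Lambda$ and $\qm>0$. Then $\kappa_\G\le2\bar q$ and, for every $N\ge1$,
\[
b\ge\frac{\qm}4a^*-\frac{5\bar q^2}{\qm}a,\qquad\sum_{g,h}j\varphi_{gh}^2\le2\log(2N)\,a+\frac2Na^* .
\]
\end{lemma}

\begin{proof}
In the present case
\[
b=\sum_g\pi_g\sum_{h,k\sim g}q_{gh}q_{gk}\Big(\tfrac12\Lambda_1(u_g,u_k)(u_h-u_g)\varphi_{gk}^2+\Lambda(u_g,u_h)\varphi_{gh}\varphi_{gk}\Big).
\]
For $u\equiv1$, the Cauchy-Schwarz inequality gives $b\le2\bar qa$. For general $u$, put $\veps=\qm/(4\bar q)$ and use $\varphi_{gh}\varphi_{gk}\ge-\frac1{2\veps}\varphi_{gh}^2-\frac\veps2\varphi_{gk}^2$. As in \cite{EM}, \eqref{eq:tangent} gives $\Lambda(u_g,u_h)\le\Lambda_1(u_g,u_k)u_h+\Lambda_2(u_g,u_k)u_g$. With $\Lambda_1,\Lambda_2$ evaluated at $(u_g,u_k)$, the bracket is therefore at least
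\[
\Big(\tfrac{1-\veps}2\Lambda_1u_h-\tfrac12\Lambda_1u_g-\tfrac\veps2\Lambda_2u_g\Big)\varphi_{gk}^2-\tfrac1{2\veps}\Lambda(u_g,u_h)\varphi_{gh}^2 .
\]
We keep only $h=k$ in the positive term and sum. The result is $b\ge\frac38\qm a^*-\frac12\bar qa-\frac\veps2\bar qa^*-\frac{\bar q}\veps a$, which implies the first bound.

The identity $\Lambda_1+\Lambda_2=\Lambda^2/(u_gu_h)$ gives $a^*=\sum_{\{g,h\}}\theta\omega\varphi_{gh}^2$, where
\[
\omega=\frac{2\sinh r}r-1\ge\cosh\frac r2\ge\frac12e^{|r|/2}.
\]
The second bound now follows from
\[
\frac{j_{gh}+j_{hg}}\theta=r\coth\frac r2\le2+|r|\le2+2\log(2\omega)\le2\log(2N)+\frac{2\omega}N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
\textbf{1.} Let $\vartheta=\Lambda$. Orient an edge so that $j_{gh}\ge j_{hg}$; then $\theta\le\frac12(j_{gh}+j_{hg})\le j_{gh}$. The part of $M_{gh}+M_{hg}$ that does not contain $\varphi$ is at least $2\theta|v_{gh}|^2$. The part that is quadratic in $\varphi$ is at least $-\frac12(\bar\beta+\frac14\bar\sigma^2)\theta\varphi_{gh}^2$, by completing the square in $z_{gh}$. The remaining part is $\varphi_{gh}$ times
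\[
j_{gh}\sigma_{gh}\cdot v_g-j_{hg}\sigma_{hg}\cdot v_h+\theta(\sigma_{gh}-\sigma_{hg})\cdot v_g+\theta(\sigma_{hg}+\alpha_{gh}\sigma_{gh}+\alpha_{hg}\sigma_{hg})\cdot v_{gh}.
\]
Put $Y_{gh}=((\sigma_{gh}\cdot v_g)^2+(\sigma_{hg}\cdot v_g)^2)^{1/2}$. The modulus of this expression is at most $\sqrt5(j_{gh}Y_{gh}+j_{hg}Y_{hg})+2\bar\sigma\theta|v_{gh}|$. The last summand is absorbed by $2\theta|v_{gh}|^2$ at a cost of $\frac12\bar\sigma^2\theta\varphi_{gh}^2$. For the others we use $\sum_hj_{gh}Y_{gh}^2\le\Sigma f_g|v_g|^2$ and Young's inequality. By Lemma \ref{lem:coer}, for every $\veps>0$ and $N\ge1$,
\begin{equation}\label{eq:ricest}
\Ric\ge(\lambda-\veps)\sum_gf_g|v_g|^2+b-\big(\bar\sigma^2+\bar\beta+2c\log(2N)\big)a-\frac{2c}Na^*,\qquad c=\frac{5\Sigma}{4\veps}.
\end{equation}

\textbf{2.} For (a), take $\veps=1$, $\Sigma=1+2\bar q\bar\sigma^2$ and $N=1+8c/\qm$, and use the first bound of Lemma \ref{lem:coer}.

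In (b) we have $\sigma=0$ and $\beta=0$, so $M_{gh}\ge0$ and $\Ric\ge\min\{\lambda,\kappa_\G\}$. The constant is optimal: take $v=z=0$, or take $\varphi=0$ with $v_g$ independent of $g$.

For (c), take $\veps=\lambda/2$ and $N=16(\bar q/\qm)^2$. The hypothesis gives $c(1+\log(\bar q/\qm))\le\kappa_\G/28$. Since $2\log32<7$, it follows that $2c\log(2N)\le\kappa_\G/4$. Average the first bound of Lemma \ref{lem:coer}, with weight $\kappa_\G\qm/(56\bar q^2)$, and the bound $b\ge\kappa_\G a$. Using $\kappa_\G\le2\bar q^2/\qm$, we get
\[
b\ge\frac78\kappa_\G\,a+\frac{\kappa_\G\qm^2}{224\,\bar q^2}\,a^*\ge\frac78\kappa_\G\,a+\frac{2c}Na^* .
\]
Then \eqref{eq:ricest} gives $\Ric\ge\frac\lambda2\sum f_g|v_g|^2+\frac12\kappa_\G a$.

\textbf{3.} For (d), fix $x$, a node $g$, a unit vector $e$ and numbers $r<0$, $y\in\R$. Take $u_g=\exp r$, $v_g=e$, $\varphi_g=\veps$ and $z_g=ye/\veps$. At all other nodes take $u=1$ and $v=\varphi=z=0$. As $\veps\to0$, the inequality $\Ric\ge\kappa$ gives
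\[
e\cdot\nabla^2V_g\,e+\Big(\sum_{h\sim g}q_{gh}\Big)\frac{\vartheta(\exp r,1)}{\exp r}\Big(2+r\big(\alpha-\tfrac12\big)+ny+\tfrac12my^2\Big)\ge\kappa .
\]
The fraction is at least one, so it suffices to show that the last bracket is unbounded below. For the power mean, $\alpha=1/(1+\exp(-pr))$ and $m=(1-p)\alpha(1-\alpha)$. If $p=1$, then $m=0\ne n$, and we are done. Otherwise the minimum over $y$ is $2+r(\alpha-\frac12)-n^2/(2m)$. For $p=0$ this equals $2-r^2/8$. For $p\ne0$, as $r\to-\infty$, $m$ decays exponentially while $|n|\to1$. In both cases the minimum tends to $-\infty$.
\end{proof}

\section{Unequal diffusivities: Proof of Theorem \ref{thm:unequal}}\label{sec:unequal}

Let $0<t\le1$. Constants $c,C$ depend only on $\G,q,\eta$, while $c_d,C_d$ may also depend on $d$. Let $G_s$ be the chain with rates $q$, let $N$ be its number of jumps up to time $t$, and put $\bar\eta=\frac1t\int_0^t\eta_{G_s}ds$. Let $\eta_-$ and $\eta_+$ be the smallest and largest diffusivities. For $\eta\in[\eta_-,\eta_+]$ let $\gamma_\eta$ be the centered Gaussian density with covariance $2t\eta I$. Then $P_t^*$ is the adjoint of
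\[
(P_t\varphi)_k(x)=\Ex_k\int\varphi_{G_t}(x+y)\gamma_{\bar\eta}(y)\,dy .
\]

\begin{proposition}\textbf{(Gradient estimate with a prefactor)}\label{prop:weak}
For $\mu\in\PP$ and $\varphi\in C_b^1$,
\[
A(\mu,P_t\varphi)\le\big(Cd+C_d\sqrt t\,\big)A(P_t^*\mu,\varphi).
\]
\end{proposition}

\begin{proof}
\textbf{1.} Since $\nabla P_t\varphi=P_t\nabla\varphi$, the transport part of the left side is at most $(\eta_+/\eta_-)A(P_t^*\mu,\varphi)$. By the mixture inequality and translation invariance, we may assume that $\mu=\delta_0\otimes p$. Put $\sA=A(P_t^*\mu,\varphi)$. Fix an edge, oriented so that $j_+:=q_{gh}p_g\ge j_-:=q_{hg}p_h$. We must bound $\Lambda(j_+,j_-)\,|(P_t\varphi)_{gh}(0)|^2$. We may assume $j_->0$, and we note that $\Lambda(j_+,j_-)\le Cp_g$.

Let $\Phi_k(\eta)=\int\varphi_k\gamma_\eta$ and $\Gamma_k(\eta)=\int|\nabla\varphi_k|^2\gamma_\eta$. From $\Phi_k'(\eta)=\frac1{2\eta}\int y\cdot\nabla\varphi_k\,\gamma_\eta$ we get
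\begin{equation}\label{eq:Phi}
|\Phi_k(\eta)-\Phi_k(\eta')|^2\le Ctd\int_0^1\Gamma_k\big(s\eta'+(1-s)\eta\big)ds .
\end{equation}
Also $\gamma_{\eta'}\le C_d\gamma_\eta$ whenever $\eta'\le\eta$. Next we claim that
\begin{equation}\label{eq:path}
C\sA\ge p_g\,\Ex_g\Gamma_{G_t}(\bar\eta)\ge c\,t\,p_g\,\Ex_h\int_0^1(1-s)^N\,\Gamma_{G_t}\big(s\eta_g+(1-s)\bar\eta\big)ds .
\end{equation}
The first inequality comes from the transport part of $\sA$. For the second, take $s$ and a path from $h$ with jump times $t_1,\dots,t_N$. Associate to them the path that starts at $g$, jumps to $h$ at time $st$, and then makes the same jumps at the times $st+(1-s)t_i$. This map is injective and has Jacobian $t(1-s)^N$. The density of a path is the product of its jump rates times a factor in $[e^{-\bar q},1]$. This proves \eqref{eq:path}.

\textbf{2.} We show that, for $k\in\{g,h\}$,
\begin{equation}\label{eq:err}
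p_g\,|(P_t\varphi)_k(0)-\Phi_k(\eta_k)|^2\le C_d\sqrt t\,\sA .
\end{equation}
Let $Y=\Phi_{G_t}(\bar\eta)-\Phi_{G_t}(\eta_-)$, and let $Y_0$ be its value on the constant path at $k$. Then
\[
(P_t\varphi)_k(0)-\Phi_k(\eta_k)=\Ex_k\big[(Y-Y_0)\mathbf 1_{N\ge1}\big]+\Ex_k\big[\Phi_{G_t}(\eta_-)-\Phi_k(\eta_-)\big]=:E_1+E_2 .
\]
The number $s\eta_-+(1-s)\bar\eta$ is at most $\bar\eta$, and at most $\frac s2\eta_g+(1-\frac s2)\bar\eta$. So \eqref{eq:Phi} gives
\[
Y^2\le C_dt\,\Gamma_{G_t}(\bar\eta)\qquad\text{and}\qquad Y^2\le C_dt\int_0^{1/2}\Gamma_{G_t}\big(s\eta_g+(1-s)\bar\eta\big)ds .
\]
We use the first bound if $k=g$ and the second if $k=h$. By \eqref{eq:path}, $p_g\Ex_k[2^{-N}Y^2]\le C_d\sA$, and in particular $p_gY_0^2\le C_d\sA$. Since $\Ex_k[2^N\mathbf 1_{N\ge1}]\le Ct$, the Cauchy-Schwarz inequality gives $p_gE_1^2\le C_dt\sA$.

The probability of moving from $k$ to $l$ in time $t$ is comparable to $t^{\mathrm{dist}(k,l)}$. Telescoping along shortest paths, we bound $|E_2|$ by a finite sum of terms $Ct^{i+1}|\int\varphi_{ll'}\gamma_{\eta_-}|$, where $l\sim l'$ are at distances $i$ and $i+1$ from $k$. The densities of $P_t^*\mu$ on $l$ and $l'$ are at least $c_dp_gt^{i+1}\gamma_{\eta_-}$ and $c_dp_gt^{i+2}\gamma_{\eta_-}$. As $\Lambda$ dominates the geometric mean, $\sA\ge c_dp_gt^{i+3/2}\int\varphi_{ll'}^2\gamma_{\eta_-}$. Hence $p_gE_2^2\le C_d\sqrt t\,\sA$, and \eqref{eq:err} follows.

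\textbf{3.} It remains to estimate
\[
\Phi_g(\eta_g)-\Phi_h(\eta_h)=\int\varphi_{gh}\gamma_{\eta_g}+\big(\Phi_h(\eta_g)-\Phi_h(\eta_h)\big).
\]
By \eqref{eq:Phi} and the contribution of $N=0$ to \eqref{eq:path}, $p_g|\Phi_h(\eta_g)-\Phi_h(\eta_h)|^2\le Cd\,\sA$.

For the integral, let $R=|\log(\gamma_{\eta_h}/\gamma_{\eta_g})|$, so that $\int(1+R)\gamma_{\eta_g}\le Cd$. Both $j_+^{1-s}j_-^s$ and $e^{-sR}$ are nonincreasing in $s$. Chebyshev's integral inequality therefore gives
\[
\Lambda(j_+\gamma_{\eta_g},j_-\gamma_{\eta_h})\ge\gamma_{\eta_g}\int_0^1j_+^{1-s}j_-^se^{-sR}ds\ge\Lambda(j_+,j_-)\frac{\gamma_{\eta_g}}{1+R}.
\]
The density of $P_t^*\mu$ on a node $k$ is at least $e^{-\bar q}p_k\gamma_{\eta_k}$. By the Cauchy-Schwarz inequality,
\[
\Lambda(j_+,j_-)\Big(\int\varphi_{gh}\gamma_{\eta_g}\Big)^2\le Cd\int\varphi_{gh}^2\,\Lambda(j_+\gamma_{\eta_g},j_-\gamma_{\eta_h})\le Cd\,\sA .
\]
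Summing over the edges completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unequal}]
\textbf{1. Upper bound.} For any curve, $\ell_{P_t^*\mu}(\varphi)=\ell_\mu(P_t\varphi)$. So \eqref{eq:dual} and Proposition \ref{prop:weak} give $\KK[P_t^*\mu]\le(Cd+C_d\sqrt t)\KK[\mu]$. Thus $\Lip(P_t^*)^2\le Cd+C_d\sqrt t$ for $t\le1$. The semigroup property covers bounded time intervals.

\textbf{2. Lower bound.} Let $p$ be the reversible distribution of the chain and $\mu=\delta_0\otimes p$. Let $\varphi$ be the indicator of the nodes with $\eta_k=\eta_-$, and let $\rho_g=\delta_0\sum_hq_{gh}p_g\varphi_{gh}$. Apply Proposition \ref{prop:metric}(b) at $\mu$ and Proposition \ref{prop:metric}(a) at $P_t^*\mu$. We get
\[
\la P_t\varphi,\rho\ra\le\Lip(P_t^*)\,A(\mu,\varphi)^{1/2}A(P_t^*\mu,\varphi)^{1/2}.
\]
The left side tends to $A(\mu,\varphi)>0$ as $t\downarrow0$.

Since $\varphi$ does not depend on $x$, the number $A(P_t^*\mu,\varphi)$ is unchanged when the measure is dilated by $t^{-1/2}$. The dilated measures converge narrowly to $(p_k\gamma_{\eta_k})_k$, with the Gaussians taken at $t=1$. On an edge with $\varphi_{gh}\ne0$ we have $\eta_g\ne\eta_h$, and so
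\[
\int\Lambda(\gamma_{\eta_g},\gamma_{\eta_h})\,dx=\int_0^1\bigg(\frac{\eta_g^{1-s}\eta_h^s}{(1-s)\eta_g+s\eta_h}\bigg)^{d/2}ds\le\int_0^1e^{-cds(1-s)}ds\le\frac1{1+c'd}.
\]
By upper semicontinuity, $\limsup_{t\downarrow0}A(P_t^*\mu,\varphi)\le A(\mu,\varphi)/(1+c'd)$. This proves the lower bound.
\end{proof}

\section{Summary and discussion on applications}\label{sec:summary}

Theorem \ref{thm:main} reduces convexity, the EVI and contraction for \eqref{eq:RD} to a pointwise inequality, with no loss in the constant. We have not treated unbounded jump rates, or mobilities that are not homogeneous, such as the mass independent one in the main theorem of \cite{GTM}. Theorem \ref{thm:unequal} is proved only for constant coefficients. It also remains open whether $\Ric\ge\kappa>0$ gives an accelerated rate for the second order dynamics of \cite{GTM}.

\subsection{From curvature to semi-discrete optimization}
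In the interpretation of \cite{GTM}, a node $g$ is an architecture and $x$ is its vector of weights. The matrix $D_g$ is then a learning rate or preconditioner. Our results single out two design choices. A contraction estimate in $\W$ requires that all architectures share one preconditioner. Among the logarithmic mean and the power means, only the former allows such an estimate.

The rates can remain of order one when $\G$ is exponentially large. For example, let $\G=\{-1,1\}^N$ be the hypercube and
\[
V_g(x)=V_0(x)+\sum_{i=1}^Ng_iU_i(x),\qquad U_i\in C_c^\infty(\R^d),\quad|U_i|\le1 .
\]
Assume (A3) and $\nabla^2V_g\ge\lambda>0$. Take $\vartheta=\Lambda$ and $D_g=I$, and flip the $i$th coordinate at rate $Ke^{g_iU_i(x)}$. For frozen $x$ the chain is a product of two-point chains. A two-point chain with rates $q,q'$ has curvature at least $\frac12(q+q')+\sqrt{qq'}$, and lower bounds pass to products \cite{EM,Maas}. Hence $\kappa_\G\ge2K$. Moreover, $\bar q/\qm\le e^2N$, while $\bar\sigma$ and $\bar\beta$ are finite and do not depend on $K$. Suppose that
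\[
\sum_{i=1}^N\nabla U_i\otimes\nabla U_i\le\frac{\lambda}{200\,(3+\log N)}\,I .
\]
Then Theorem \ref{thm:bounds}(c) gives $\Ric\ge\lambda/2$ as soon as $K\ge\max\{\lambda/2,\,4(\bar\sigma^2+\bar\beta)\}$. The flow over all $2^N$ architectures then contracts at rate $\lambda/2$, and its entropy decays at rate $\lambda$.

\end{document}
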